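\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{On uniform H\"older estimates for strongly competing systems with different nondivergence operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interior H\"older estimate, independent of the competition rates, is proved for parabolic and elliptic systems in which every species diffuses by its own uniformly elliptic operator in nondivergence form. The operators may be fully nonlinear and merely measurable in space and time. The estimate is uniform in the whole interaction matrix, and it covers both Lotka--Volterra and Gross--Pitaevskii couplings. A Liouville theorem and the convergence to segregated states are obtained as consequences.
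\end{abstract}

\section{Introduction}

We study nonnegative solutions $u=(u_1,\dots,u_N)$ of the competition system
\begin{equation}\label{eq:1}
\p_tu_i-F_i(x,t,u_i,Du_i,D^2u_i)=-u_i\sum_{j\ne i}\beta_{ij}\,a_{ij}(x,t)\,u_j^q\qquad(i=1,\dots,N),
\end{equation}
where $q>0$, the $F_i$ are uniformly elliptic, the $a_{ij}$ lie between two positive constants, and the rates $\beta_{ij}=\beta_{ji}\ge0$ are arbitrarily large. The choices $q=1$ and $q=2$ give the Lotka--Volterra and the Gross--Pitaevskii couplings. The model case is
$$
\p_tu_i-\mathrm{Tr}\,(A_i(x,t)D^2u_i)=-\beta u_i\sum_{j\neq i}u_j^q,
$$
with unrelated measurable matrices $A_1,\dots,A_N$.

As the rates tend to infinity, the species are expected to separate. The study of this limit begins with a modulus of continuity that does not depend on the rates.

When all the operators are the Laplacian, such estimates are well understood. Uniform H\"older bounds were proved by Conti--Terracini--Verzini \cite{CTV} and Caffarelli--Karakhanyan--Lin \cite{CKL} for $q=1$, and by Caffarelli--Lin \cite{CL} and Noris--Tavares--Terracini--Verzini \cite{NTTV} for $q=2$. Soave--Zilio \cite{SZ} obtained Lipschitz bounds. See \cite{DWZ} for parabolic systems built on the Laplacian, and \cite{DT} for a common divergence form operator with regular coefficients.

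Two earlier works are closest to ours. Quitalo \cite{Q} proved uniform H\"older bounds for the stationary system with $q=1$ when every $F_i$ is the minimal Pucci operator; the interface in that model is studied in \cite{CPQT}. Soave--Terracini \cite{ST} proved uniform H\"older bounds for stationary systems with different linear operators having constant coefficients.

These proofs rest on one of two tools. The first is a monotonicity formula, which needs a divergence structure and regular coefficients. The second is a cancellation: if $q=1$ and the species share a suitable operator, then $u_i-\sum_{j\ne i}u_j$ is a supersolution of an equation in which the rates do not appear. Neither tool is available for different nondivergence operators. To our knowledge, it has been open whether the Krylov--Safonov estimate survives strong competition in that case, even for two species and linear stationary equations.

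We prove that it does. No continuity in $(x,t)$, no convexity, and no relation among the $F_i$ is needed. The rates of different pairs may be of different orders, and some may vanish.

Each $u_i$ is a subsolution uniformly in the rates, so the difficulty is to bound a species from below. Suppose that $u_i$ is of unit size on most of a cylinder. We touch $\Psi(u_i)$ from below by paraboloids, where $\Psi$ is a concave function whose curvature is concentrated at the heights of the transition layers. Such a paraboloid marks out a region in which the competitors are strongly absorbed. This bounds the competition term at the contact point, and the curvature of $\Psi$ compensates for it.

Several ingredients come from earlier work. The alternative between decay of all the species and dominance of one is in the spirit of \cite{CKL,Q}. Measure estimates by tangent paraboloids are due to Cabr\'e \cite{C} and Savin \cite{S}, and to Y.~Wang \cite{YW} in the parabolic case. Placing the vertices where the solution is large is an idea of Imbert--Silvestre \cite{IS2}. For related treatments of a small second phase in sharp interface problems, see \cite{CDS,DS}.

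Section 2 contains the definitions, the classical estimates that we use, and the main results. Section 3 gives upper bounds for a species subject to absorption. The lower bound for a dominant species is proved in Section 4, and the main results are deduced in Section 5.

\section{Preliminaries and main results}

For $z=(x,t)\in\R^n\times\R$ and $r>0$, we write
$$
Q_r(z):=B_r(x)\times(t-r^2,t],\qquad \hat Q_r(z):=B_r(x)\times(t-r^2,t+r^2),
$$
and $Q_r:=Q_r(0,0)$. Lebesgue measure is denoted by $|\cdot|$. We fix $0<\lambda\le\Lambda$ and put
$$
\M^+(X):=\max_{\lambda I\le A\le\Lambda I}\mathrm{Tr}(AX),\qquad \M^-(X):=-\M^+(-X),
$$
$$
\LL^\pm u:=\M^\pm(D^2u)\pm\Lambda|Du|.
$$
Our hypotheses on \eqref{eq:1} are
\begin{equation}\label{AF}
\M^-(X)-\Lambda|\xi|-\Lambda r\le F_i(x,t,r,\xi,X)\le\M^+(X)+\Lambda|\xi|+\Lambda r
\end{equation}
for $r$ in the range of $u_i$, and
\begin{equation}\label{Abeta}
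\beta_{ij}=\beta_{ji}\ge0,\qquad 1\le a_{ij}\le\kappa .
\end{equation}
Thus logistic and cubic reaction terms are allowed for bounded solutions, and $(a_{ij})$ need not be symmetric. We set $\beta_{ii}:=0$. A constant is called \emph{universal} if it depends only on $n,N,q,\lambda,\Lambda,\kappa$.

Differential inequalities are understood in the viscosity sense, with $C^2$ test functions touching at $z$ on a cylinder $Q_r(z)$. This is equivalent to the usual definition; see \cite{J}.

\begin{dfn}\label{def:sol}
A continuous function $u:Q_1\to[0,\infty)^N$ is an \emph{extremal solution} of \eqref{eq:1} if, for every $i$,
\begin{equation}\label{eq:ext}
\begin{aligned}
&\p_tu_i-\LL^+u_i-\Lambda u_i+u_i\sum_j\beta_{ij}u_j^q\le0,\\
&\p_tu_i-\LL^-u_i+\Lambda u_i+\kappa u_i\sum_j\beta_{ij}u_j^q\ge0
\end{aligned}
\qquad\text{in }Q_1 .
\end{equation}
\end{dfn}

\begin{rem}
Under \eqref{AF} and \eqref{Abeta}, every nonnegative classical, $W^{2,1}_{n+1,\mathrm{loc}}$, viscosity or $L^p$-viscosity solution of \eqref{eq:1} is an extremal solution; see \cite{CKS} for these notions. Solutions of the elliptic system are included as time independent functions.
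\end{rem}

\subsection{Basic properties}

We argue by induction on $N$, and a species that has been removed leaves an absorption term behind. We therefore work in the following class.

\begin{dfn}
A continuous $u:Q\to[0,\infty)^N$ belongs to $\Sc_N(\kappa)$ in a cylinder $Q$ if there are constants $\beta_{ij}=\beta_{ji}\ge0$ with $\beta_{ii}=0$, and $\gamma_i\ge0$, such that $V_i:=\gamma_i+\sum_j\beta_{ij}u_j^q$ satisfies
\begin{equation}\label{eq:class}
\p_tu_i-\LL^+u_i+V_iu_i\le0,\qquad \p_tu_i-\LL^-u_i+\kappa(1+V_i)u_i\ge0\qquad\text{in }Q.
\end{equation}
\end{dfn}

\begin{prop}\label{prop:scale}
(i) If $u$ is an extremal solution, then $e^{-\Lambda t}u\in\Sc_N(\kappa')$ in $Q_1$, with rates $e^{-q\Lambda}\beta_{ij}$, $\gamma_i=0$ and $\kappa'=\max\{\kappa e^{q\Lambda},2\Lambda\}$.

(ii) If $u\in\Sc_N(\kappa)$ in $Q_r(x_0,t_0)$, where $r\le1$, and if $M>0$, then $M^{-1}u(x_0+rx,t_0+r^2t)$ belongs to $\Sc_N(\kappa)$ in $Q_1$.
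\end{prop}

\begin{proof}
For (i), substitute $\tilde u=e^{-\Lambda t}u$ and use $e^{-q\Lambda}\tilde u_j^q\le u_j^q\le\tilde u_j^q$. In (ii), the new constants are $r^2M^q\beta_{ij}$ and $r^2\gamma_i$, and the remaining lower order coefficients do not increase.
\end{proof}

We use three classical facts on scalar equations. They are due to Krylov, Tso and Krylov--Safonov \cite{KS,T}; for viscosity solutions see \cite{LW,CKS,IS1}.

\begin{prop}\label{prop:KS}
The following hold, with constants depending only on $n,\lambda,\Lambda$, and on $\mu$ in (ii).

(i) Let $g\ge0$ be bounded and continuous. If $v\in C(\ol Q_1)$ satisfies $v_t-\LL^+v\le g$ in $Q_1$ and $v\le0$ on the parabolic boundary, then $\sup v\le C\|g\|_{L^{n+1}(Q_1)}$.

(ii) For $\mu>0$ there are $r_0,\theta\in(0,\frac12)$ with the following property. If $v\ge0$ satisfies $v_t-\LL^-v\ge0$ in $Q_1$ and $|\{v\ge\frac12\}\cap Q_1|\ge\mu$, then $v\ge\theta$ in $Q_{r_0}$.

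(iii) There is $\bar\alpha\in(0,1)$ such that, if $v_t-\LL^+v\le K$ and $v_t-\LL^-v\ge-K$ in $Q_1$, then
$$
\osc_{Q_r}v\le Cr^{\bar\alpha}\left(\|v\|_{L^\infty(Q_1)}+K\right)\qquad\text{for }0<r\le1 .
$$
\end{prop}

Assertion (ii) is a form of the weak Harnack inequality. Indeed, a part of $\{v\ge\frac12\}$ of measure $\mu/2$ stays at a distance, depending on $\mu$, from the top and from the parabolic boundary of $Q_1$.

\subsection{Main results}

The first theorem is the uniform estimate.

\begin{thm}\label{thm:Holder}
There are universal constants $\alpha\in(0,1)$ and $C$ such that every bounded extremal solution of \eqref{eq:1} in $Q_1$ satisfies
$$
|u_i(x,t)-u_i(y,s)|\le C\left(|x-y|+|t-s|^{1/2}\right)^\alpha\max_j\|u_j\|_{L^\infty(Q_1)}
$$
for all $i$ and all $(x,t),(y,s)\in Q_{1/2}$. In particular, $\alpha$ and $C$ do not depend on the matrix $(\beta_{ij})$.
\end{thm}

With measurable coefficients, a small H\"older exponent is the best one can have even for $N=1$. Boundary estimates are not considered here.

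In the next two theorems, $\alpha$ is the exponent of Theorem \ref{thm:Holder}.

\begin{thm}\label{thm:Liouville}
Let $u\ge0$ satisfy \eqref{eq:ext} in $\R^n\times(-\infty,0]$, with the terms $\Lambda|Du_i|$ and $\Lambda u_i$ omitted. If $\sup_{Q_R}u_i=o(R^\alpha)$ as $R\to\infty$ for every $i$, then $u$ is constant and $\beta_{ij}u_iu_j=0$ for all $i,j$.
\end{thm}

\begin{thm}\label{thm:segr}
(i) If $u$ is an extremal solution with $u_i\le1$ in $Q_1$ for every $i$, then for $\beta_{ij}>0$,
$$
\min\{u_i,u_j\}\le C\beta_{ij}^{-\alpha/(2+q\alpha)}\qquad\text{in }Q_{1/4},
$$
where $C$ is universal.

(ii) Assume \eqref{AF} and \eqref{Abeta}, and let $F_i$ and $a_{ij}$ be continuous. Let $u^l$ be uniformly bounded nonnegative viscosity solutions of \eqref{eq:1} in $Q_1$, with rates $\beta^l_{ij}\to\infty$ for all $i\ne j$. Then a subsequence converges locally uniformly to a locally H\"older continuous $u$ such that $u_iu_j=0$ for $i\neq j$ and
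$$
\p_tu_i-F_i(x,t,u_i,Du_i,D^2u_i)=0\qquad\text{in }\{u_i>0\}
$$
in the viscosity sense.
\end{thm}

\section{Upper bounds under absorption}

\subsection{Absorption on most of a cylinder}

\begin{lem}\label{lem:abs}
Let $r\le1$, let $u,v\ge0$ be continuous in $Q_r(z)$, and let $v$ be bounded.

(i) If $v_t-\LL^+v+Kv\le0$ in $Q_r(z)$ for a constant $K>0$, then for every integer $k\geq1$,
$$
v(z)\le C_k(Kr^2)^{-k}\sup_{Q_r(z)}v,
$$
where $C_k$ depends only on $k,n,\lambda,\Lambda$.

(ii) For $\eta\in(0,1)$ there are $b(\eta)\ge1$ and $\mu(\eta)>0$, depending also on $n,q,\lambda,\Lambda$, with the following property. If $v_t-\LL^+v+bu^qv\le0$ in $Q_r(z)$ and
$$
br^2\ge b(\eta),\qquad |\{u<\tfrac12\}\cap Q_r(z)|\le\mu(\eta)r^{n+2},
$$
then $v(z)\le\eta\sup_{Q_r(z)}v$.
\end{lem}

\begin{proof}
By scaling, we may take $Q_r(z)=Q_1$ and $v\le1$. Suppose that $v_t-\LL^+v+Kv\le Kg$, where $g\ge0$ is bounded and continuous. Put
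$$
\phi:=|x|^2-t+C_0/K,\qquad C_0:=1+2(n+1)\Lambda.
$$
Then $\phi_t-\LL^+\phi+K\phi\ge0$ in $Q_1$, and $\phi>1$ on the parabolic boundary. Since $\LL^+$ is subadditive, $h:=(v-\phi)^+$ satisfies $h_t-\LL^+h\le Kg$. Proposition \ref{prop:KS} (i) gives
\begin{equation}\label{eq:abs}
v(0,0)\le C_0/K+CK\|g\|_{L^{n+1}(Q_1)}.
\end{equation}

With $g=0$, this is (i) for $k=1$. Applying it $k$ times on cylinders of radius $1/k$ gives the general case.

For (ii), let $K:=2C_0/\eta$ and $g:=\min\{1,(2-4u)^+\}$. If $b\ge4^qK$, then $bu^q\ge K(1-g)$, so \eqref{eq:abs} applies. Since $g$ vanishes where $u\ge\frac12$, the last term of \eqref{eq:abs} is at most $\eta/2$ when $\mu(\eta)$ is small.
\end{proof}

\subsection{Absorption inside a paraboloid}

For a vertex $(y,s)$, we set
$$
P_{y,s}(x,t):=t-s-|x-y|^2,\qquad P:=P_{0,0}.
$$
The next lemma says that a species absorbed in $\{P>0\}$ penetrates only a layer of width $\ell$, and has size at most $C\ell$ there.

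\begin{lem}\label{lem:layer}
Let $k\ge1$, $\Theta\ge1$ and $\ell:=\Theta^{-1/(q+2)}$. Let $v$ be continuous, with $0\le v\le1$ and
$$
v_t-\LL^+v+\Theta(P^+/2)^qv\le0\qquad\text{in }B_{3/2}\times(0,1].
$$
Then, for $|x|\le1$ and $p:=1-|x|^2$,
$$
v(x,1)\le C\ell\,(1+p/\ell)^{-k},
$$
where $C$ depends only on $k,n,q,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Let $h:=L\ell$, where $L\ge1$ is a large constant fixed below. If $h>1$, the assertion follows from $v\le1$. We therefore suppose $h\le1$. Define
$$
\sigma(x,t):=P(x,t)-2(1-t)^2,\qquad D:=\{0\le t\le1,\ \sigma\ge-1\}.
$$
On the compact set $D$ we have $t\ge\frac15$, $|x|^2\le2$ and $\sigma\le P\le1$. For a decreasing function $g$, the function $\bar v:=g(\sigma)$ satisfies
\begin{equation}\label{eq:barrier}
\bar v_t-\LL^+\bar v\ge-C_0|g'|-4\Lambda|x|^2(g'')^++4\lambda|x|^2(g'')^-\qquad\text{in }D,
\end{equation}
where now $C_0:=5+(2n+3)\Lambda$. With $a:=1+3C_0/\lambda$, we choose
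$$
g(\sigma):=\begin{cases}2ah\,(\sigma/h)^{-k}&\text{for }\sigma\ge h,\\[2pt]
2ah+2k\left(1-e^{a(\sigma-h)}\right)&\text{for }\sigma<h.\end{cases}
$$
This function is $C^1$, positive and decreasing, and $g(-1)>1$. We claim that, for $L$ large,
\begin{equation}\label{eq:strict}
\bar v_t-\LL^+\bar v+\Theta(P^+/2)^q\bar v>0\qquad\text{in }D,
\end{equation}
where the first formula for $g$ is used at $\sigma=h$. Recall that $\Theta h^{q+2}=L^{q+2}$.

\underline{Case 1: $\sigma\ge h$.} The right hand side of \eqref{eq:barrier} is at least $-Cg/\sigma^2$. The absorption term is at least $2^{-q}\Theta\sigma^qg\ge2^{-q}L^{q+2}g/\sigma^2$.

\underline{Case 2: $\sigma<h$ and $|x|^2\ge\frac1{10}$.} Here $g''=-a|g'|$, so the right hand side of \eqref{eq:barrier} is positive by the choice of $a$.

\underline{Case 3: $\sigma<h$ and $|x|^2<\frac1{10}$.} The right hand side of \eqref{eq:barrier} is at least $-2akC_0$. Since $P\ge\frac1{10}$ and $g\ge2ah$, the absorption term is at least $20^{-q}\,2a\,\Theta h\ge20^{-q}\,2a\,L^{q+2}$.

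This proves \eqref{eq:strict}. Suppose that $v-\bar v$ has a positive maximum over $D$. Then $\sigma>-1$ at the maximum point, so $\bar v$ can be used as a test function there. If $\sigma=h$ at that point, we use the first formula for $g$, which is convex and lies above $g$ near $h$. The resulting inequality contradicts \eqref{eq:strict}. Hence $v\le\bar v$ in $D$.

Finally, $\sigma(x,1)=p$, and $g(p)\le Ch(1+p/h)^{-k}$ for $p\ge0$. As $h=L\ell$, the lemma follows.
\end{proof}

\section{Lower bound for a dominant species}

The following proposition is the main step. Its constant $\mu_0$ does not depend on the rates $b_j$.

\begin{prop}\label{prop:growth}
There is a universal $\mu_0>0$ with the following property. Let $b_1,\dots,b_{N-1}\ge0$, and let $u,v_1,\dots,v_{N-1}:Q_1\to[0,1]$ be continuous and satisfy
\begin{equation}\label{eq:uv}
\p_tv_j-\LL^+v_j+b_ju^qv_j\le0,\qquad u_t-\LL^-u+\kappa\Big(1+\sum_jb_jv_j^q\Big)u\ge0
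\end{equation}
in $Q_1$. If $Z:=\{u<\frac12\}\cap Q_1$ has measure at most $\mu_0$, then $u(0,0)\ge\frac1{20}$.
\end{prop}

Throughout this section $u$ and $v_j$ are as in the proposition. We fix integers $k,m$ with
\begin{equation}\label{eq:km}
kq\ge4,\qquad(m-2)q\ge2 .
\end{equation}
A small $\e\in(0,1)$ will be chosen in Lemma \ref{lem:contact}, and $\mu_0$ will be chosen after $\e$. With $b(\cdot)$ from Lemma \ref{lem:abs}, the strong competitors are those with index in
$$
J:=\{j\ |\ b_j\ge64\,b(\e)\}.
$$
Note that $b_j\ge1$ for $j\in J$.

\subsection{Choice of vertices}

Let $E_0:=\ol B_{1/10}\times[-\frac15,-\frac18]$.

\begin{lem}\label{lem:vertex}
If $\mu_0$ is small, depending on $\e$ and universal quantities, then there are a compact set $E\subset E_0$ with $|E|\ge\frac12|E_0|$ and an open set $E'$ with $E\subset E'\subset B_{1/8}\times(-\frac14,0)$ such that
\begin{equation}\label{eq:fast}
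v_j(x,t)\le C_1\e\left(|x-y|+|t-s|^{1/2}+b_j^{-1/2}\right)^m
\end{equation}
for all $j\in J$, $(y,s)\in E'$ and $(x,t)\in Q_{7/8}$. The constant $C_1$ is universal and independent of $\e$.
\end{lem}

\begin{proof}
Let $j\in J$. If $\mu_0\le8^{-n-2}\mu(\e)$, then Lemma \ref{lem:abs} (ii), applied in $Q_{1/8}(z)$ for $z\in Q_{7/8}$, gives
\begin{equation}\label{eq:small}
v_j\le\e\qquad\text{in }Q_{7/8}.
\end{equation}

Put $\eta:=2^{-m}$, and let $E$ be the set of those $(y,s)\in E_0$ for which
$$
|Z\cap\hat Q_r(y,s)|\le\mu(\eta)(r/2)^{n+2}\qquad\text{for all }0<r\le\tfrac14 .
$$
The set $E$ is compact. By the Vitali covering lemma, $|E_0\setminus E|\le C|Z|/\mu(\eta)$. Thus $|E|\ge\frac12|E_0|$ for small $\mu_0$.

Let $(y,s)\in E$ and $r\le\frac14$. For $z\in\hat Q_{r/2}(y,s)$ we have $Q_{r/2}(z)\subset\hat Q_r(y,s)\subset Q_{7/8}$. Hence Lemma \ref{lem:abs} (ii) yields
$$
\sup_{\hat Q_{r/2}(y,s)}v_j\le2^{-m}\sup_{\hat Q_r(y,s)}v_j\qquad\text{provided }r\ge r_*:=2\sqrt{b(\eta)/b_j}.
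$$
Iterating from $r=\frac14$ and using \eqref{eq:small}, we obtain
$$
v_j(x,t)\le8^m\e\left(|x-y|+|t-s|^{1/2}+r_*\right)^m\qquad\text{in }Q_{7/8}.
$$
This is \eqref{eq:fast} for $(y,s)\in E$. After multiplying the constant by $2^m$, it remains true for all vertices whose parabolic distance from $E$ is less than $\min_{j\in J}b_j^{-1/2}$. This gives $E'$.
\end{proof}

\subsection{The equation at contact points}

We introduce the change of unknown
$$
w:=\Psi(u),\qquad\Psi(r):=r+\frac1N\sum_{j\in J}\frac{\delta_jr}{\delta_j+r},\qquad\delta_j:=b_j^{-1/(q+2)}.
$$
The function $\Psi$ is smooth and increasing in a neighborhood of $[0,\infty)$. For $r\ge0$,
\begin{equation}\label{eq:Psi}
r\le\Psi(r)\le2r,\qquad1\le\Psi'(r)\le2,\qquad-\Psi''(r)=\frac2N\sum_{j\in J}\frac{\delta_j^2}{(\delta_j+r)^3}.
\end{equation}

\begin{lem}\label{lem:contact}
There are universal $\e$ and $C_2$ for which the following holds. Let $(y,s)\in E'$ and $z_1=(x_1,t_1)\in Q_{7/8}$ satisfy
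$$
w\ge P_{y,s}\quad\text{in }Q_{7/8}\cap\{t\le t_1\},\qquad w(z_1)=P_{y,s}(z_1).
$$
If $\phi\in C^2$ touches $w$ from below at $z_1$, and $D\phi(z_1)=DP_{y,s}(z_1)$, then
$$
\phi_t-\M^-(D^2\phi)\ge-C_2\qquad\text{at }z_1 .
$$
\end{lem}

\begin{proof}
Put $d:=|x_1-y|$ and $\rho:=(t_1-s)^{1/2}$. Since $w(z_1)=\rho^2-d^2\ge0$, we have $d\le\rho<\frac12$.

The function $\xi:=\Psi^{-1}(\phi)$ touches $u$ from below at $z_1$. At this point,
$$
D^2\phi=\Psi'D^2\xi+\Psi''D\xi\otimes D\xi,\qquad|D\xi|=2d/\Psi'\ge d.
$$
Hence $\M^-(D^2\phi)\le\Psi'\M^-(D^2\xi)-\lambda|\Psi''|d^2$. Multiplying the inequality for $u$ in \eqref{eq:uv} by $\Psi'$, and using \eqref{eq:Psi}, we find
\begin{equation}\label{eq:atcontact}
\phi_t-\M^-(D^2\phi)\ge-\Lambda-2\kappa-2\kappa\sum_jb_jv_j^qu+\frac{2\lambda}N\sum_{j\in J}\frac{\delta_j^2d^2}{(\delta_j+u)^3}
\end{equation}
at $z_1$. For $j\notin J$ we have $b_jv_j^qu\le64\,b(\e)$. It therefore suffices to show that, for $j\in J$,
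\begin{equation}\label{eq:claim}
b_jv_j^qu\le C_3+C_3\,\e^q\,\frac{\delta_j^2d^2}{(\delta_j+u)^3}\qquad\text{at }z_1,
\end{equation}
with a universal $C_3$ independent of $\e$. Indeed, we can then fix $\e$ so that $\kappa C_3\e^q\le\lambda/N$, and the lemma follows from \eqref{eq:atcontact}.

We drop the index $j$ and set $\Theta:=b\rho^{2+2q}$.

\underline{Case 1: $\Theta\le1$.} The numbers $d$, $\rho$ and $b^{-1/2}$ are all at most $b^{-1/(2+2q)}$. By \eqref{eq:fast} and \eqref{eq:km},
$$
bv^q(z_1)\le Cb^{1-mq/(2+2q)}\le C.
$$

\underline{Case 2: $\Theta>1$.} Now $b^{-1/2}\le\rho$. The cylinder $B_{3\rho/2}(y)\times(s,t_1]$ lies in $Q_{7/8}$. In this cylinder,
$$
v\le C\e\rho^m\qquad\text{and}\qquad u\ge w/2\ge P_{y,s}^+/2,
$$
by \eqref{eq:fast} and \eqref{eq:Psi}. Thus Lemma \ref{lem:layer} applies to $v(y+\rho x,s+\rho^2t)/(C\e\rho^m)$. With $\ell:=\Theta^{-1/(q+2)}<1$ and $p:=1-d^2/\rho^2$, it gives
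$$
v(z_1)\le C\e\rho^m\ell\,(1+p/\ell)^{-k}.
$$
Moreover, $u(z_1)\le w(z_1)=\rho^2p$ and $b=\ell^{-q-2}\rho^{-2-2q}$. Using \eqref{eq:km}, we get
\begin{equation}\label{eq:reaction}
bv^qu\le C\e^q\rho^{(m-2)q}\,\frac p{\ell^2}\Big(1+\frac p\ell\Big)^{-kq}\le C\e^q\,\frac{\rho^2}{\ell}\Big(1+\frac p\ell\Big)^{-3}\qquad\text{at }z_1.
\end{equation}

If $p\ge\frac12$, the right hand side is at most $C\ell^2\le C$.

If $p<\frac12$, then $\rho^2\le2d^2$. From $\delta=\ell\rho^{(2+2q)/(q+2)}$ we see that $\rho^2\ell\le\delta\le\ell$, and hence $u(z_1)/\delta\le p/\ell$. Consequently,
$$
\frac{\rho^2}\ell\Big(1+\frac p\ell\Big)^{-3}\le\frac{2d^2}\delta\Big(1+\frac{u(z_1)}\delta\Big)^{-3}=\frac{2\delta^2d^2}{(\delta+u(z_1))^3}.
$$
Together with \eqref{eq:reaction}, this proves \eqref{eq:claim}.
\end{proof}

\subsection{The measure of the contact set}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
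Fix $\e$ as in Lemma \ref{lem:contact}, and let $\mu_0$ be small enough for Lemma \ref{lem:vertex}. Suppose that $u(0,0)<\frac1{20}$, so that $w(0,0)<\frac1{10}$. We shall prove that $|E|\le C|Z|$ with a universal $C$. Since $|E|\ge\frac12|E_0|$, this is impossible when $\mu_0$ is small.

\underline{Step 1: regularization.} For small $\tau>0$ and $z\in\R^{n+1}$, let
$$
W(z):=\min_{z'\in\ol Q_{15/16}}\left\{w(z')+|z-z'|^2/\tau\right\}.
$$
Then $W$ is nonnegative and semiconcave in $\R^{n+1}$, and $W\le w$ in $\ol Q_{15/16}$.

We say that a vertex $(y,s)\in E$ has contact at $z_1=(x_1,t_1)$, where $t_1\le0$, if $W\ge P_{y,s}$ in $\R^n\times(-\infty,t_1]$ with equality at $z_1$. Let $A$ be the set of all contact points of vertices in $E$. It is compact. Since $W\ge0$, we have $|x_1-y|^2\le t_1-s\le\frac15$ at a contact. Thus $A\subset\ol B_{3/5}\times[-\frac15,0]$, and $W\le\frac15$ on $A$.

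Let $(y,s)\in E$ have contact at $z_1$, and let $z_1+\zeta$, with $\zeta=(\zeta',\zeta'')\in\R^n\times\R$, be a minimizer in the definition of $W(z_1)$. Put $\omega:=|\zeta|^2/\tau$. Then $|\zeta|^2\le\tau$ and
$$
0\le\omega=W(z_1)-w(z_1+\zeta)\le w(z_1)-w(z_1+\zeta).
$$
By the uniform continuity of $w$, both $\zeta$ and $\omega$ tend to $0$ as $\tau\to0$, uniformly in $z_1\in A$. Hence, for small $\tau$, we have $u\le w<\frac12$ on $A$, that is, $A\subset Z$. Moreover,
\begin{equation}\label{eq:shift}
w(z+\zeta)\ge W(z)-\omega\qquad\text{whenever }z+\zeta\in\ol Q_{15/16},
\end{equation}
with equality at $z=z_1$. So the paraboloid with vertex $(y+\zeta',s+\zeta''+\omega)$ lies below $w$ up to the time of $z_1+\zeta$, and touches $w$ at that point. We fix $\tau$ so small that this vertex always belongs to $E'$ and $z_1+\zeta\in Q_{7/8}$. The constants below do not depend on $\tau$.

\underline{Step 2: bounds on $A$.} By Alexandrov's theorem, $W$ is twice differentiable at almost every $z_1\in A$. At such a point, the contact gives
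$$
DW=DP_{y,s},\qquad D^2W\ge-2I,\qquad W_t\le1 .
$$
For $\e'>0$, the second order Taylor polynomial of $W$ at $z_1$, minus $\e'|z-z_1|^2$, touches $W$ from below. By \eqref{eq:shift}, a translate of it touches $w$ from below at $z_1+\zeta$, and Lemma \ref{lem:contact} applies. Letting $\e'\to0$, we obtain $W_t-\M^-(D^2W)\ge-C_2$ at $z_1$. Combined with the one-sided bounds above, this gives
\begin{equation}\label{eq:C11}
|W_t|+|D^2W|\le C\qquad\text{a.e. in }A.
\end{equation}

\underline{Step 3: the area formula.} Define the locally Lipschitz function
$$
U(y,t):=\min_{x\in\R^n}\left\{W(x,t)+|x-y|^2\right\}.
$$
Let $(y,s)\in E$. We have $t-U(y,t)<s$ for $t<s$, while
$$
-U(y,0)\ge-w(0,0)-|y|^2>-\tfrac18\ge s.
$$
Thus there is a first time $t_1<0$ with $t_1-U(y,t_1)=s$, and the vertex $(y,s)$ has contact at that time.

Let $G$ be the compact set of all $(y,t)$ such that some $(y,s)\in E$ has contact at time $t$. For every $y$, the section $\{s\ |\ (y,s)\in E\}$ is covered by the image of $\{t\ |\ (y,t)\in G\}$ under $t\mapsto t-U(y,t)$. The one-dimensional area formula and Fubini's theorem give
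\begin{equation}\label{eq:area}
|E|\le\int_G|1-U_t|\,dy\,dt .
\end{equation}

Denote by $A_t$ and $G_t$ the sections at time $t$. At every point of $A_t$, the function $W(\cdot,t)$ lies between two tangent paraboloids of fixed openings. It is therefore differentiable there, and
$$
T(x):=x+\tfrac12DW(x,t)
$$
is a Lipschitz map from $A_t$ onto $G_t$. For almost every $t$, the bound \eqref{eq:C11} holds at almost every point of $A_t$. Hence $|G_t|\le C|A_t|$, and almost every $y\in G_t$ is the image of a point $x\in A_t$ at which $W$ is differentiable and \eqref{eq:C11} holds.

For such $x$ and $y$, the function $U(y,\cdot)-W(x,\cdot)$ has a maximum at $t$. So $U_t(y,t)=W_t(x,t)$ whenever the left hand side exists. It follows that $|U_t|\le C$ almost everywhere in $G$. By \eqref{eq:area},
$$
|E|\le C|G|\le C|A|\le C|Z|,
$$
as required.
\end{proof}

\section{Uniform H\"older continuity}

\subsection{Decay of oscillation}

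\begin{prop}\label{prop:osc}
There are universal $\alpha\in(0,1)$ and $C$ such that, if $u\in\Sc_N(\kappa)$ in $Q_1$ and $u_i\le1$ for every $i$, then
\begin{equation}\label{eq:osc}
\max_i\ \osc_{Q_r}u_i\le Cr^\alpha\qquad\text{for }0<r\le1 .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $N$, for all $\kappa$ at once. The case $N=0$ is empty, so assume that the proposition holds for $N-1$.

\underline{Step 1: one species dominates.} We claim that there are universal $\mu$ and $\alpha'$ such that \eqref{eq:osc} holds with exponent $\alpha'$ whenever
\begin{equation}\label{eq:dominant}
|\{u_i<\tfrac12\}\cap Q_1|\le\mu\qquad\text{for some }i.
\end{equation}

We may suppose $i=N$. Taking $\mu<|Q_{1/2}|$, we find a point of $Q_{1/2}$ at which $u_N\ge\frac12$. Since $V_N\ge\gamma_N$, Lemma \ref{lem:abs} (i) shows that $\gamma_N\le C$. Therefore $u_N$ and $v_j:=u_j$ ($j<N$) satisfy \eqref{eq:uv}, with $b_j=\beta_{jN}$ and with $\kappa$ replaced by a universal $\kappa_1$.

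Let $\mu_0$ be the constant of Proposition \ref{prop:growth} for $\kappa_1$, and take $\mu\le2^{-n-2}\mu_0$. We apply that proposition, after scaling, in $Q_{1/2}(z)$ for each $z\in Q_{1/2}$. This gives
\begin{equation}\label{eq:lower}
\tfrac1{20}\le u_N\le1\qquad\text{in }Q_{1/2}.
\end{equation}

By \eqref{eq:lower}, $V_j\ge20^{-q}\beta_{jN}$ in $Q_{1/2}$ for $j<N$. Lemma \ref{lem:abs} (i), with $kq\ge1$, yields $u_j\le C\min\{1,\beta_{jN}^{-k}\}$ in $Q_{1/4}$. Hence $\beta_{jN}u_j^q\le C$, and so $V_N\le C$, in $Q_{1/4}$. Proposition \ref{prop:KS} (iii) now gives \eqref{eq:osc} for $u_N$, with exponent $\bar\alpha$.

For $i<N$, put
$$
V_i':=\gamma_i+20^{-q}\beta_{iN}+\sum_{j<N}\beta_{ij}u_j^q .
$$
By \eqref{eq:lower}, $V_i'\le V_i\le20^qV_i'$ in $Q_{1/2}$. Thus $(u_1,\dots,u_{N-1})\in\Sc_{N-1}(20^q\kappa)$ in $Q_{1/2}$. The induction hypothesis gives \eqref{eq:osc} for these components, and the claim is proved.

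\underline{Step 2: no species dominates.} Suppose that \eqref{eq:dominant} fails. Each $1-u_i$ is a nonnegative supersolution of $v_t-\LL^-v=0$, and it exceeds $\frac12$ on a set of measure at least $\mu$. By Proposition \ref{prop:KS} (ii),
\begin{equation}\label{eq:decay}
\max_i\ \sup_{Q_{r_0}}u_i\le1-\theta .
\end{equation}

\underline{Step 3: iteration.} Choose $\alpha\in(0,\alpha']$ with $r_0^\alpha\ge1-\theta$. By Proposition \ref{prop:scale} (ii), the functions
$$
u^{(l)}(x,t):=r_0^{-l\alpha}u(r_0^lx,r_0^{2l}t)\qquad(l=0,1,\dots)
$$
belong to $\Sc_N(\kappa)$ in $Q_1$. Let $l_*\le\infty$ be the first $l$ for which $u^{(l)}$ satisfies \eqref{eq:dominant}. By \eqref{eq:decay} and induction on $l$, all components of $u^{(l)}$ are at most $1$ in $Q_1$ for every finite $l\le l_*$. This gives \eqref{eq:osc} for $r\ge r_0^{l_*}$, and for all $r$ if $l_*=\infty$.

If $l_*<\infty$ and $r<r_0^{l_*}$, then Step 1, applied to $u^{(l_*)}$, gives
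$$
\osc_{Q_r}u_i\le Cr_0^{l_*\alpha}\left(r/r_0^{l_*}\right)^{\alpha'}\le Cr^\alpha .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
By Proposition \ref{prop:scale}, for each $z\in Q_{1/2}$ we can apply Proposition \ref{prop:osc} to $e^{-\Lambda t}u$ in $Q_{1/2}(z)$, after scaling and dividing by the supremum. This gives
$$
\osc_{Q_r(z)}u_i\le Cr^\alpha\max_j\|u_j\|_{L^\infty(Q_1)}\qquad\text{for }0<r\le\tfrac12 .
$$
Taking for $z$ the later of the two given points, we obtain the assertion.
\end{proof}

\subsection{Liouville property and segregation}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
As there are no lower order terms, $u(Rx,R^2t)$ is an extremal solution in $Q_1$ for every $R>0$, with rates $R^2\beta_{ij}$. By Theorem \ref{thm:Holder}, the H\"older seminorm of $u_i$ in $Q_{R/2}$ is at most $CR^{-\alpha}\max_j\sup_{Q_R}u_j$, which tends to $0$. Hence $u$ is constant. The first inequality of \eqref{eq:ext} then gives $\beta_{ij}u_iu_j^q=0$.
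\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segr}]
(i) Let $z\in Q_{1/4}$, and suppose that $0<M:=u_i(z)\le u_j(z)$. By Theorem \ref{thm:Holder}, there is a universal $c\in(0,\frac14]$ such that, with $r:=cM^{1/\alpha}$,
$$
u_j\ge M/2\qquad\text{and}\qquad u_i\le2M\qquad\text{in }Q_r(z).
$$
Lemma \ref{lem:abs} (i), applied to $e^{-\Lambda t}u_i$ with $k=1$ and $K=\beta_{ij}(M/2)^q$, gives $M\le CM(\beta_{ij}M^qr^2)^{-1}$. That is, $\beta_{ij}M^{q+2/\alpha}\le C$, which is the assertion.

(ii) Theorem \ref{thm:Holder} and (i), applied in small cylinders, give a locally uniformly convergent subsequence with a locally H\"older continuous limit $u$, and $u_iu_j=0$ for $i\ne j$.

Near a point where $u_i>0$, the functions $u_i^l$ are bounded below by a positive constant for large $l$. Lemma \ref{lem:abs} (i), applied to $e^{-\Lambda t}u^l_j$ with $kq>1$, shows that $\beta^l_{ij}(u^l_j)^q\to0$ uniformly in a smaller neighborhood, for every $j\ne i$. Thus the right hand side of the $i$-th equation in \eqref{eq:1} tends to $0$ locally uniformly in $\{u_i>0\}$. The stability of viscosity solutions completes the proof.
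\end{proof}

\begin{thebibliography}{99}

\bibitem{C} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, Comm. Pure Appl. Math. 50 (1997).

\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D, Arch. Ration. Mech. Anal. 228 (2018).

\bibitem{CKL} L. Caffarelli, A. Karakhanyan and F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, J. Fixed Point Theory Appl. 5 (2009).

\bibitem{CL} L. Caffarelli and F.-H. Lin, Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries, J. Amer. Math. Soc. 21 (2008).

\bibitem{CPQT} L. Caffarelli, S. Patrizi, V. Quitalo and M. Torres, Regularity of interfaces for a Pucci type segregation problem, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, Asymptotic estimates for the spatial segregation of competitive systems, Adv. Math. 195 (2005).

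\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations, Comm. Partial Differential Equations 25 (2000).

\bibitem{DWZ} E. N. Dancer, K. Wang and Z. Zhang, Uniform H\"older estimate for singularly perturbed parabolic systems of Bose--Einstein condensates and competing species, J. Differential Equations 251 (2011).

\bibitem{DS} D. De Silva and O. Savin, Global solutions to nonlinear two-phase free boundary problems, Comm. Pure Appl. Math. 72 (2019).

\bibitem{DT} M. Dias and H. Tavares, Optimal uniform bounds for competing variational elliptic systems with variable coefficients, Nonlinear Anal. 235 (2023).

\bibitem{IS1} C. Imbert and L. Silvestre, An introduction to fully nonlinear parabolic equations, in: An Introduction to the K\"ahler--Ricci Flow, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{IS2} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large, J. Eur. Math. Soc. 18 (2016).

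\bibitem{J} P. Juutinen, On the definition of viscosity solutions for parabolic equations, Proc. Amer. Math. Soc. 129 (2001).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini and G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, Comm. Pure Appl. Math. 63 (2010).

\bibitem{Q} V. Quitalo, A free boundary problem arising from segregation of populations with high competition, Arch. Ration. Mech. Anal. 210 (2013).

\bibitem{S} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).

\bibitem{ST} N. Soave and S. Terracini, An anisotropic monotonicity formula, with applications to some segregation problems, J. Eur. Math. Soc. 25 (2023).

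\bibitem{SZ} N. Soave and A. Zilio, Uniform bounds for strongly competing systems: the optimal Lipschitz case, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem{T} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, Comm. Partial Differential Equations 10 (1985).

\bibitem{LW} L. Wang, On the regularity theory of fully nonlinear parabolic equations I, Comm. Pure Appl. Math. 45 (1992).

\bibitem{YW} Y. Wang, Small perturbation solutions for parabolic equations, Indiana Univ. Math. J. 62 (2013).

\end{thebibliography}

\end{document}
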